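\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand\E{{\bf E}}
\renewcommand\P{{\bf P}}
\newcommand\bbr{{\mathbb R}}
\newcommand\cL{{\cal L}}
\newcommand\cF{{\cal F}}
\newcommand\cC{{\cal C}}
\newcommand\e{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{Asymptotic expansions of the ruin probability for L\'evy-driven linear stochastic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the ruin probability $\Psi(u)$ of a company whose business process and log price of investment are independent L\'evy processes. Its leading term is known to be $Cu^{-\beta}$, where $\beta$ is the positive root of the cumulant-generating function $H$. Under a mild regularity assumption on the price we expand $\Psi$ to any order allowed by the tails of the jumps. The exponents are the complex roots of $H$ and their integer shifts. Apart from one constant for each root, the coefficients are given by an explicit recursion. For jumps of one sign, our tail condition is necessary and sufficient for the remainder to be $O(u^{-\gamma})$. For Pareto-type jumps we find the exact asymptotic of the remainder.
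\end{abstract}

\section{Introduction}

The reserve of an insurance company that invests in a risky asset is commonly described, after Paulsen \cite{Paul93}, by the equation
\begin{equation}
X^u_t=u+P_t+\int_{]0,t]}X^u_{s-}dR_s,\qquad u>0.
\end{equation}
The return $R$ and the business process $P$ are independent L\'evy processes. Their triplets, for the truncation function $h(x)=xI_{\{|x|\le1\}}$, are $(a,\sigma^2,\Pi)$ and $(a_P,\sigma_P^2,\Pi_P)$. We suppose that $\Pi$ is carried by $]-1,\infty[$, that $R\ne0$, and that $P$ is not a subordinator. Put $\tau^u:=\inf\{t\colon X^u_t\le0\}$ and $\Psi(u):=\P(\tau^u<\infty)$. Let $V:=\ln{\cal E}(R)$ be the log price, and let
$$
H(q):=\ln\E\,e^{-qV_1},\qquad \bar q:=\sup\{q\colon H(q)<\infty\}.
$$
Throughout, $H$ is assumed to have a root $\beta\in\,]0,\bar q[$.

Kabanov and Pergamenshchikov \cite[Th.~1.1]{KP} proved that $\Psi(u)$ is of order $u^{-\beta}$ when $\E|P_1|^\beta<\infty$. They obtained $\Psi(u)\sim C_\infty u^{-\beta}$ when, in addition, $P$ jumps only upwards and the law of $V_1$ is non-arithmetic. Recent results on the leading term in this and related models can be found in \cite{AK,Pr}. Our subject is the error of this approximation.

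Less is known about it. If the law of $V_1$ is spread out and suitable moments of order greater than $\beta$ exist, then $u^\beta\Psi(u)=C_\infty+o(u^{-\kappa})$ with an unspecified $\kappa>0$; see Paulsen \cite{Paul02} and Bankovsky, Kl\"uppelberg and Maller \cite{BKM}, where $P$ and $R$ may be dependent. These results rest on Goldie's rate of convergence in the implicit renewal theorem \cite{Go}, in which complex roots already play a role. That method treats the contribution of $P$ as an error, and this contribution is typically of order $u^{-\beta-1}$. Damek and Ko{\l}odziejek \cite{DK} found a second-order term for perpetuities whose additive part has a tail of the critical index $\beta$. Full series are available in special models. For a geometric Brownian price and exponential claims the problem reduces to an ordinary differential equation, see \cite{FKP,BKK}. If $P$ is a drift or a Brownian motion with drift, the Mellin transform of the associated exponential functional solves a difference equation, see \cite{KPS,PS}. We know of no expansion for a general pair $(R,P)$.

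To state ours, extend $H$ analytically to the strip $0<\Re z<\bar q$. We call {\it exponents} the numbers $z+k$, where $z$ is a root of $H$ in this strip and $k=0,1,\dots$ A number $\gamma\in\,]\beta,\bar q[$ is {\it admissible} if it is not the real part of an exponent. For such $\gamma$ put
$$
\delta:=\gamma-\beta,\qquad n:=[\delta],\qquad\hbox{so that } n<\delta<n+1 .
$$
The conditions on the two tails of $\Pi_P$ are of different strength:
$$
{\bf T_-}\colon\ \ \Pi_P(]-\infty,-u])=O(u^{-\gamma}),\qquad\qquad
{\bf T_+}\colon\ \ \Pi_P(]u,\infty[)=O(u^{-\delta}).
$$
We also need one of the following regularity properties.

\smallskip
{\bf A.1} $\sigma>0$.

{\bf A.2} The absolutely continuous part of $\Pi$ satisfies $\int(1+x)^{-\gamma}\Pi^{ac}(dx)>H(\gamma)$. This holds for every $\gamma$ if $\Pi^{ac}$ has infinite mass.

{\bf A.3} $V$ has finite variation and a non-zero drift, and either $P$ has finite variation or $\sigma_P>0$.

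{\bf B} $\E\,e^{iyV_1}\to0$ as $|y|\to\infty$. This holds whenever $V_1$ has a density.
\smallskip

Under each of them only finitely many exponents have real part less than $\gamma$. Let $\kappa_1,\dots,\kappa_n$ be the cumulants of $P_1$. Let $\cL_R$ be the generator of the price process, so that $\cL_Ru^{-z}=H(z)u^{-z}$. We denote by $\cF_\gamma$ the space of finite sums
\begin{equation}\label{F}
F(u)=\sum_{\Re w<\gamma}p_w(\ln u)\,u^{-w},
\end{equation}
where $w$ runs over the exponents and the $p_w$ are polynomials, such that
\begin{equation}\label{formal}
\cL_RF(u)+\sum_{j=1}^n\frac{\kappa_j}{j!}F^{(j)}(u)=o(u^{-\gamma}),\qquad u\to\infty .
\end{equation}
This is a triangular linear system for the $p_w$. It leaves one free constant for each root of $H$, counted with multiplicity.

\begin{theo}\label{main}
Let $\gamma$ be admissible and let ${\bf T_-}$ and ${\bf T_+}$ hold.

$(i)$ Under any of {\bf A.1}--{\bf A.3} there is a unique $F\in\cF_\gamma$ such that
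\begin{equation}\label{exp}
\Psi(u)=F(u)+O(u^{-\gamma}),\qquad u\to\infty .
\end{equation}
The leading term of $F$ is $C_\infty u^{-\beta}$ with $C_\infty>0$.

$(ii)$ If, in addition, $u^\gamma\Pi_P(]-\infty,-u])\to b_-\ge0$ and $u^\delta\Pi_P(]u,\infty[)\to b_+\ge0$, then
\begin{equation}\label{rem}
\lim_{u\to\infty}u^\gamma\big(\Psi(u)-F(u)\big)
=\frac1{H(\gamma)}\Big(C_\infty b_+\frac{\Gamma(1-\delta)\Gamma(\gamma)}{\Gamma(\beta)}-b_-\Big).
\end{equation}

$(iii)$ Under {\bf B}, assertion $(i)$ holds with the remainder $O(u^{-\gamma+\e})$ for every $\e>0$.
\end{theo}

The terms of $F$ with real exponents are $C_\infty u^{-\beta}(1+c_1u^{-1}+\dots+c_nu^{-n})$, where $c_0=1$ and
\begin{equation}\label{ck}
c_k=\frac1{H(\beta+k)}\sum_{j=1}^k(-1)^{j-1}\binom{\beta+k-1}{j}\kappa_j\,c_{k-j}.
\end{equation}
The other terms oscillate in $\ln u$. If $V_1$ has a density, $\bar q=\infty$, and $P_1$ has all moments, the theorem gives an asymptotic series to all orders. The jumps of $P$ may have both signs, and the upward jumps need not have a moment of order $\beta$.

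Neither tail condition can be weakened.

\begin{theo}\label{converse}
Let $\gamma$ be admissible, let $\E|P_1|^n<\infty$, and let one of {\bf A.1}--{\bf A.3} hold. Then any two of the following properties imply the third: ${\bf T_-}$; ${\bf T_+}$; the relation \eqref{exp} holds for some $F\in\cF_\gamma$.
\end{theo}

The moment assumption here is the one needed to define $\cF_\gamma$. Thus, in the annuity model of \cite{KP} the expansion \eqref{exp} is equivalent to ${\bf T_+}$, and in the non-life model it is equivalent to ${\bf T_-}$. Some regularity of the price is also indispensable: under the hypotheses of \cite{KP} alone there may be no power rate at all (Example~3). We do not know whether the $\e$ in $(iii)$ can be removed.

The proof counts dimensions. The ruin probability solves a renewal equation with a perturbation that is small at infinity. Modulo functions of order $u^{-\gamma}$, the approximate solutions of such an equation form a space whose dimension is at most the number of roots of $H$ in the strip $0<\Re z<\gamma$. The space $\cF_\gamma$ already has this dimension, so it accounts for all of them. The idea of comparing inverses in two weighted spaces is borrowed from the theory of differential equations near singular points, see Kondrat'ev \cite{Ko}.

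Section \ref{prel} collects facts on the processes and on the roots of $H$. Section \ref{sec:formal} deals with the space $\cF_\gamma$. The renewal equation is derived in Section \ref{reduc}. Its perturbation is estimated in Section \ref{pert}, which ends with the proof of Theorem \ref{main}. Theorem \ref{converse} is proved in Section \ref{nec}, and Section \ref{ex} contains examples. The dimension count is given in the Appendix.

\section{Preliminaries on the driving processes}\label{prel}

\noindent{\bf Standing assumption.} {\it The number $\gamma$ is admissible, and one of the conditions {\bf A.1}--{\bf A.3}, {\bf B} is chosen and holds.} We write {\bf A} for any of the first three. The letters $C,c$ denote positive constants that may change from line to line.

\smallskip
Put $\xi:=-V$ and $Y_t:=-\int_{]0,t]}e^{\xi_{s-}}dP_s$. Then $X^u_t=e^{-\xi_t}(u-Y_t)$, see \cite[Sect.~3]{KP}. We omit the superscript $u$ and set $\Psi:=1$ on $]-\infty,0]$. The function $\Psi$ is non-increasing, and
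\begin{equation}\label{harm}
\Psi(u)=\E\,\Psi(X_S)\quad\hbox{for every finite stopping time }S\le\tau .
\end{equation}
The generator of $X$ is $\cL=\cL_R+\cL_P$, where
\begin{align*}
\cL_Rf(u)&=auf'(u)+\tfrac12\sigma^2u^2f''(u)+\int\big(f(u+ux)-f(u)-uh(x)f'(u)\big)\Pi(dx),\\
\cL_Pf(u)&=a_Pf'(u)+\tfrac12\sigma_P^2f''(u)+\int\big(f(u+y)-f(u)-h(y)f'(u)\big)\Pi_P(dy).
\end{align*}
Let $\cC$ be the class of bounded $f\in C^2(\bbr)$ that are constant on $]-\infty,0]$ and have $uf'$ and $u^2f''$ bounded. For $f\in\cC$ the function $\cL f$ is bounded, and Dynkin's formula holds at stopping times with finite mean.

We use the following bound from \cite[Sect.~2 and Lemma~4.1]{KP}: if $0<q<\bar q$ and $\int_{\{|y|>1\}}|y|^q\Pi_P(dy)<\infty$, then
\begin{equation}\label{mom}
\E\sup_{t\le1}\big(e^{q\xi_t}+|Y_t|^q\big)<\infty .
\end{equation}

\begin{lemm}\label{rough}
$(i)$ Under ${\bf T_-}$ we have $\Psi(u)=O(u^{-q})$ for every $q<\beta$.

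$(ii)$ For every $q>\beta$ we have $\int_1^\infty u^{q-1}\Psi(u)du=\infty$.
\end{lemm}

\begin{proof}
$(i)$ Let $0<q<\beta$. Deleting the jumps of $P$ larger than $1$ increases $Y$, so we may assume \eqref{mom}. The variable $\sup_{j\le t\le j+1}|Y_t-Y_j|$ has $q$-th moment $Ce^{jH(q)}$, and $H(q)<0$. Summing over $j$, by subadditivity or by Minkowski's inequality, gives $\E\sup_t|Y_t|^q<\infty$.

$(ii)$ We first check that $\Psi>0$. Given $V$, the law of $Y_t$ is infinitely divisible. Its support is unbounded from above unless $P_t+ct$ is a driftless subordinator for some real $c$. In the latter case $c>0$, and the upper end of the support is $c\int_0^te^{\xi_s}ds$, see \cite[Th.~24.7, Cor.~24.8]{Sato}. Since $H(\beta)=0$ and $\xi\neq0$, the event $\{\xi_1>0,\ \inf_{s\le1}\xi_s>-b\}$ is non-null for some $b$. Repeating it $j$ times gives $\int_0^je^{\xi_s}ds\ge je^{-b}$. Hence $\Psi>0$ in all cases.

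Suppose that the integral is finite for some $q\in\,]\beta,\bar q[$. For $u\ge b\ge1$,
$$
\Psi(u)\ge\E\,\Psi(X_t)\ge\E\big[\Psi(2ue^{-\xi_t});\,e^{\xi_t}\ge2,\ Y_t\ge-b\big].
$$
Integrate against $u^{q-1}du$ over $[b,\infty[$ and divide by the integral on the left. We get $1\ge\E[(e^{\xi_t}/2)^q;\,e^{\xi_t}\ge2,\ Y_t\ge-b]$. As $b\to\infty$ this gives $1\ge2^{-q}e^{tH(q)}-1$, which is false for large $t$.
\end{proof}

\noindent{\bf A random time.} Under {\bf A.2}, take a finite absolutely continuous measure $k$, dominated by the L\'evy measure of $\xi$, such that $\hat k(z):=\int e^{zx}k(dx)$ satisfies $\hat k(\gamma)>H(\gamma)$. Write $\xi$ as the sum of a compound Poisson process with L\'evy measure $k$ and an independent L\'evy process $\xi^0$. Let $T$ be the time of the first jump of the former, and put $r:=k(\bbr)$.

In the other cases take any $r>H(\gamma)$, let $T$ be an independent exponential time of rate $r$, and put $\xi^0:=\xi$, $\hat k:=r$.

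In all cases $T$ is exponential of rate $r$ and independent of $(\xi^0,P)$. The cumulant function of $\xi^0$ is $H^0=H-\hat k+r$. By convexity and continuity, $H^0<r$ on $[0,\gamma_1]$ for some $\gamma_1\in\,]\gamma,\bar q[$. Put
$$
M:=e^{\xi_T},\qquad M_-:=e^{\xi_{T-}},\qquad Q:=Y_T .
$$
Almost surely $X_T=(u-Q)/M$ and $X_{T-}=(u-Q)/M_-$. For $0\le\Re z\le\gamma_1$,
\begin{equation}\label{m}
\E\,M_-^z=\frac r{\hat k(z)-H(z)},\qquad m(z):=\E\,M^z=\frac{\hat k(z)}{\hat k(z)-H(z)} .
\end{equation}
The denominator has positive real part. So $1-m$ and $H$ have the same roots, with the same multiplicities.

\begin{lemm}\label{smooth}
Let $f\in C_c^\infty(\bbr)$, $|f|\le1$, and $g(x):=\E f(x+V_T)$. Under {\bf A.1} we have $|g'|+|g''|\le C$, and under {\bf A.3} we have $|g'|\le C$, with $C$ independent of $f$. Under {\bf A} the variable $M$ has a density.
\end{lemm}

\begin{proof}
The derivatives of $g$ are bounded and $|g|\le1$. The generator of $V$ maps $g$ to $r(g-f)$, which is bounded by $2r$. Under {\bf A.1}, splitting off the small jumps gives
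$$
\tfrac12\sigma^2\|g''\|_\infty\le\tfrac14\sigma^2\|g''\|_\infty+C(1+\|g'\|_\infty).
$$
Since $\|g'\|_\infty^2\le4\|g\|_\infty\|g''\|_\infty$, the first bound follows. Under {\bf A.3}, with the drift $d\ne0$, we get in the same way $|d|\,\|g'\|_\infty\le\frac12|d|\,\|g'\|_\infty+C$. In both cases $|\E f'(V_T)|\le C$. Thus the derivative of the law of $V_T$ is a finite measure, and $V_T$ has a density. Under {\bf A.2} the jump $\Delta\xi_T$ has a density and is independent of $\xi_{T-}$.
\end{proof}

\begin{lemm}\label{roots}
As $|\Im z|\to\infty$, $m(z)\to0$ uniformly in $0\le\Re z\le\gamma_1$. The number $N$ of roots of $H$ in $0<\Re z<\gamma$, counted with multiplicity, is finite. The root $\beta$ is simple, and the others have $\Re z>\beta$.
\end{lemm}

\begin{proof}
Under {\bf A} the first assertion is the Riemann--Lebesgue lemma, applied to a compact family in $L^1$. Under {\bf B} we have $\Re H(iy)\to-\infty$. If $\Pi_\xi$ is the L\'evy measure of $\xi$, then, uniformly in $q\in[0,\gamma_1]$,
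\begin{equation}\label{ReH}
H(q)-\Re H(q+iy)=\frac{\sigma^2y^2}2+\int e^{qx}(1-\cos xy)\Pi_\xi(dx)\ge c|\Re H(iy)|-C\to\infty ,
\end{equation}
and the assertion follows from \eqref{m}.

There are no roots with $0<\Re z<\beta$, because $\Re H(z)\le H(\Re z)<0$ there. Hence the roots in question lie in a compact set on which $H$ is analytic, and $N<\infty$. The characteristic function $m(\beta+iy)$ vanishes at infinity, so it differs from $1$ for $y\ne0$. Finally, $H'(\beta)>0$ by strict convexity.
\end{proof}

\section{Formal solutions}\label{sec:formal}

Let $\partial$ denote differentiation of polynomials, and put $H(w-\partial):=\sum_jH^{(j)}(w)(-\partial)^j/j!$. Differentiating $\cL_Ru^{-w}=H(w)u^{-w}$ in $w$, we get
$$
\cL_R\big(p(\ln u)u^{-w}\big)=\big(H(w-\partial)p\big)(\ln u)\,u^{-w}.
$$
Since $\gamma$ is admissible, \eqref{formal} is equivalent to the system
\begin{equation}\label{system}
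H(w-\partial)p_w=-\sum_{j=1}^n\frac{\kappa_j}{j!}(\partial-w+1)\cdots(\partial-w+j)\,p_{w-j},\qquad \Re w<\gamma,
\end{equation}
where $p_{w-j}:=0$ if $w-j$ is not an exponent. The operator $H(w-\partial)$ maps the space of polynomials onto itself. The dimension of its kernel is the multiplicity of $w$ as a root of $H$. Solving \eqref{system} in the order of increasing $\Re w$, we find that
\begin{equation}\label{dim}
\dim\cF_\gamma=N .
\end{equation}
For real $w$ the system reduces to \eqref{ck}. By Lemma \ref{roots}, $p_\beta$ is a constant and
\begin{equation}\label{der}
F^{(j)}(u)=p_\beta\,(u^{-\beta})^{(j)}+o(u^{-\beta-j}),\qquad j\ge0 .
\end{equation}

For $p\in[2,\infty]$ and $q>0$ let $L^p_q$ be the space of functions $f$ on $]0,\infty[$ with $u^qf\in L^p(du/u)$.

\begin{lemm}\label{indep}
Let $F$ be a finite sum of the form \eqref{F} in which all $\Re w<q$. If $FI_{[1,\infty[}\in L^p_q$, then $F=0$.
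\end{lemm}

\begin{proof}
The function $\int_1^\infty u^{z-1}F(u)du$ is analytic for $\Re z<q$. It is also rational, with a pole at each $w$ for which $p_w\ne0$.
\end{proof}

Fix a smooth function $\theta$ equal to $1$ on $]-\infty,1]$ and to $0$ on $[2,\infty[$. For $F\in\cF_\gamma$ and $\iota\in\{0,1\}$ put
$$
f:=\iota\theta+(1-\theta)F\in\cC,\qquad F_n(u,y):=\sum_{j=0}^nF^{(j)}(u)\frac{y^j}{j!},\qquad \omega(s):=|s|^n\wedge|s|^{n+1}.
$$
By \eqref{der} and Taylor's formula, for $u\ge4$,
\begin{equation}\label{taylor}
\begin{aligned}
|f(u+y)-F_n(u,y)|&\le Cu^{-\beta}\omega(y/u)\quad\hbox{if }y>-u/2,\\
|f(u)|+|F_n(u,y)|&\le Cu^{-\beta}\omega(y/u)\quad\hbox{if }y\le-u/2 .
\end{aligned}
\end{equation}

\begin{lemm}\label{resid}
If $\E|P_1|^n<\infty$, then
\begin{equation}\label{Lf}
\cL f(u)=\int_{\{|y|>1\}}\big(f(u+y)-F_n(u,y)\big)\Pi_P(dy)+o(u^{-\gamma}).
\end{equation}
The integral over $y>1$ is $O(u^{-\gamma})$ under ${\bf T_+}$, and the integral over $y<-1$ is $O(u^{-\gamma})$ under ${\bf T_-}$. If the limits $b_\pm$ of Theorem \ref{main} exist, then
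\begin{equation}\label{Lflim}
u^\gamma\cL f(u)\to\iota b_--p_\beta b_+\Gamma(1-\delta)\Gamma(\gamma)/\Gamma(\beta).
\end{equation}
\end{lemm}

\begin{proof}
For $v>0$ we have $|f(v)-F(v)|\le Cv^{-\gamma_1}I_{\{v<2\}}$. Since $\gamma_1<\bar q$, it follows that $\cL_Rf=\cL_RF+O(u^{-\gamma_1})$. Expanding the contribution of the jumps $|y|\le1$ by Taylor's formula, we get
$$
\cL_Pf(u)=\sum_{j=1}^n\frac{\kappa_j}{j!}F^{(j)}(u)+\int_{\{|y|>1\}}\big(f(u+y)-F_n(u,y)\big)\Pi_P(dy)+O(u^{-\beta-n-1}).
$$
Together with \eqref{formal} this proves \eqref{Lf}.

As $n<\delta<n+1$, the integral of $\omega(y/u)$ against a measure on $\{|y|>1\}$ with tail $O(|y|^{-\delta})$ is $O(u^{-\delta})$. The two bounds now follow from \eqref{taylor} and, for $y\le-u/2$, from the boundedness of $f$ and ${\bf T_-}$.

Suppose that $b_\pm$ exist. Then $\Pi_P(]-u,-u+b])=o(u^{-\gamma})$ for each fixed $b$. Since $f=\iota$ on $]-\infty,0]$ and $f(\infty)=0$,
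$$
u^\gamma\int_{\{y\le-u/2\}}f(u+y)\Pi_P(dy)\to\iota b_- .
$$
The rest of the integral over $y<-1$ is $o(u^{-\gamma})$ by \eqref{taylor}, because the left tail of $\Pi_P$ is $o(|y|^{-\delta})$. For $y>1$ substitute $y=us$. The measures $u^\delta\Pi_P(u\,ds)$ converge vaguely on $]0,\infty[$ to $b_+\delta s^{-\delta-1}ds$. By \eqref{taylor}, the regions $s<\e$ and $s>1/\e$ contribute $O(\e^{n+1-\delta}+\e^{\delta-n})u^{-\gamma}$. By \eqref{der}, the integral over $y>1$, multiplied by $u^\gamma$, therefore tends to
$$
p_\beta b_+\delta\int_0^\infty\Big((1+s)^{-\beta}-\sum_{j=0}^n\binom{-\beta}js^j\Big)\frac{ds}{s^{\delta+1}}
=p_\beta b_+\delta\,\frac{\Gamma(-\delta)\Gamma(\gamma)}{\Gamma(\beta)} .
$$
The last equality is Euler's beta integral after $n+1$ integrations by parts.
\end{proof}

\section{Reduction to a renewal equation}\label{reduc}

For functions on $]0,\infty[$ define
$$
Kg(u):=\E[g(X_T);\,\tau>T],\qquad K_0g(u):=\E\,g(u/M),
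$$
$$
Gg(u):=\E\int_0^{T\wedge\tau}g(X_t)dt=r^{-1}\E[g(X_{T-});\,\tau>T].
$$
Dynkin's formula and \eqref{harm} at the time $T\wedge\tau$ give, for $F\in\cF_\gamma$,
\begin{equation}\label{ren}
(I-K)(\Psi-\theta)=G\cL\theta,\qquad (I-K)\big((1-\theta)F\big)=-G\cL\big((1-\theta)F\big).
\end{equation}
In the variable $\ln u$ the operator $K_0$ is a convolution. We shall treat $K$ as a perturbation of it.

\begin{lemm}\label{tail}
Let ${\bf T_-}$ hold and let $g$ be a bounded function with $g(u)=O(u^{-\gamma})$.

$(i)$ The functions $\P(Q>u)$, $Kg(u)$, $K_0g(u)$ and $Gg(u)$ are $O(u^{-\gamma})$.

$(ii)$ Suppose that the limit $b_-$ exists. If $g$ has bounded support, then $Kg$, $K_0g$ and $Gg$ are $o(u^{-\gamma})$. If $u^\gamma g(u)\to b$, then $u^\gamma Gg(u)\to b/(\hat k(\gamma)-H(\gamma))$.
\end{lemm}

\begin{proof}
Write $Q=Q'-\sum_{i\le\nu}e^{\xi_{T_i-}}\eta_i$, where $\eta_i$ are the jumps of $P$ of modulus greater than $1$ before $T$, and $T_i$ are their times. Put $M^*:=\sup_{t<T}e^{\xi_t}$. We have $\E[e^{\gamma_1\xi_j};\,T>j]=e^{j(H^0(\gamma_1)-r)}$. Using \eqref{mom} on each unit interval and summing, we see that $M^*$ and $Q'$ have moments of order $\gamma_1$. The variable $\nu$ has all moments.

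Let ${\cal G}$ be generated by $V$, $T$, $Q'$ and the times $T_i$. Given ${\cal G}$, the $\eta_i$ are i.i.d., and ${\bf T_-}$ gives
$$
u^\gamma\P(Q>u\,|\,{\cal G})\le C\big(|Q'|^\gamma+\nu^{\gamma+1}M^{*\gamma}\big).
$$
The right-hand side is integrable by H\"older's inequality, so $\P(Q>u)=O(u^{-\gamma})$. On $\{Q\le u/2\}$ we have $|g(X_T)|\le C(M/u)^\gamma$ and $|g(X_{T-})|\le C(M_-/u)^\gamma$. Also $|g(u/M)|\le C(M/u)^\gamma$. This proves $(i)$.

If $b_-$ exists, then $u^\gamma\P(Q>u\,|\,{\cal G})$ converges, since power tails of independent summands add up. By dominated convergence, $u^\gamma\P(Q>u)$ has a finite limit. For $L>0$ and $0<\e<1/2$ we then have
$$
\P(0<X_T\le L)\le\P(LM>\e u)+\P\big((1-\e)u\le Q<u\big)\le(C\e+o(1))u^{-\gamma},
$$
and likewise for $X_{T-}$. As $\P(M>u/L)=o(u^{-\gamma})$, the first claim of $(ii)$ follows. For the second, the event $\{Q\le u/2\}$ contributes $r^{-1}b\,\E M_-^\gamma$ to the limit, by dominated convergence. Its complement contributes at most $C\sup_{v>L}|g(v)|$ for every $L$, by the first claim and $(i)$. It remains to use \eqref{m}.
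\end{proof}

\section{Smallness of the perturbation}\label{pert}

Let $\chi_L$ be multiplication by $I_{[L,\infty[}$, and put $E_L:=\chi_L(K-K_0)\chi_L$. Affine maps preserve null sets, so by Fubini's theorem these operators respect equality almost everywhere. Our aim is to show that $E_L\to0$ in operator norm. We start with two estimates without weights.

\begin{lemm}\label{TV}
Under {\bf A} we have $\Delta(u):=\sup_{|f|\le1}|Kf(u)-K_0f(u)|\to0$ as $u\to\infty$.
\end{lemm}

\begin{proof}
Under {\bf A.2} the variable $\xi_T$ has a conditional density given $Q$, because $\Delta\xi_T$ is independent of $(\xi_{T-},Q)$. The same is true under {\bf A.3} with $\sigma_P>0$. Indeed, $\xi_T$ has a density and $Q$ has a conditional density given $(V,T)$, so the pair has a joint density. Now $\P(\tau>T)\to1$, and on this event $\ln X_T=\ln u-\xi_T+\ln(1-Q/u)$. The claim follows from the continuity of translations in $L^1$.

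There remain {\bf A.1}, and {\bf A.3} with $P$ of finite variation. Here $K=rG$. It suffices to consider $f\in C_c^\infty(]0,\infty[)$ with $|f|\le1$. Put $g:=(1-\theta)K_0f\in\cC$. By Lemma \ref{smooth}, $|vg'(v)|\le C$, and under {\bf A.1} also $|v^2g''(v)|\le C$, uniformly in $f$. In the finite variation case $\cL$ involves only the first derivative. So in both cases $\cL g$ is bounded and $\cL_Pg(v)\to0$ as $v\to\infty$, uniformly in $f$. Furthermore, $\cL_RK_0f=r(K_0f-f)$, and for $v\ge4$
$$
|\cL_Rg(v)-\cL_RK_0f(v)|\le C\,\Pi(\{x\colon 1+x<2/v\}).
$$
Hence $(r-\cL)g=rf+e$ with $|e|\le\bar e$, where $\bar e$ is bounded, vanishes at infinity, and does not depend on $f$. For $u\ge2$, Dynkin's formula with the discount rate $r$ gives
$$
K_0f(u)=g(u)=G(r-\cL)g(u)=Kf(u)+Ge(u).
$$
Finally, $G\bar e(u)\to0$ by dominated convergence.
\end{proof}

Under {\bf B} the law of $M$ may be singular, and we use an energy estimate instead. For $q\in\,]0,\gamma]$ consider on $L^2(\bbr,du)$ the operators
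$$
Uf(u):=\E\,M^{q-1/2}f\big((u-Q)/M\big),\qquad U_0f(u):=\E\,M^{q-1/2}f(u/M).
$$
Each is an average of unitary operators with the integrable weight $M^q$.

\begin{lemm}\label{L2}
Under {\bf B} we have $\|\chi_L(U-U_0)\|\to0$ as $L\to\infty$.
\end{lemm}

\begin{proof}
Identify $f\in L^2(\bbr)$ with the pair of functions $e^{x/2}f(\pm e^x)$ in $L^2(dx)$. Let $\tilde f_\pm$ be their unitary Fourier transforms. The generator ${\cal D}$ of the semigroup $f\mapsto\E\,e^{(q-1/2)\xi_t}f(\cdot\,e^{-\xi_t})$ multiplies $\tilde f_\pm(y)$ by $H(q+iy)$.

Suppose for a moment that $P$ is a compound Poisson process. Then $\cL_P$ is bounded on $L^2(\bbr)$ and $\Re\langle\cL_Pg,g\rangle\le0$. Conditioning on the first jump of $P$ shows that $g:=Uf$ belongs to the domain of ${\cal D}$ and that $(r-{\cal D}-\cL_P)g=rf$. Taking the scalar product with $g$, we obtain
\begin{equation}\label{energy}
\sum_\pm\int\big(r-\Re H(q+iy)\big)|\tilde g_\pm(y)|^2dy\le r\,\E M^q\,\|f\|^2 .
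\end{equation}
The weight on the left is positive, and the bound does not depend on $P$.

For a general $P$ write $\E\,e^{i\lambda P_t}=e^{t\psi(\lambda)}$. Approximate $P$ by compound Poisson processes with the exponents $j(e^{\psi/j}-1)$. Given $(V,T)$, the characteristic function of $Q$ is $\exp\int_0^T\psi(-\lambda e^{\xi_s})ds$, so the conditional laws of $Q$ converge. Hence the operators $U$ converge weakly, and \eqref{energy} passes to the limit by lower semicontinuity. It also holds for $U_0$, which corresponds to $P=0$.

Let $\Phi$ be the convolution, in the variable $x=\ln u$, with a smooth symmetric probability density supported in $[-1,1]$. Fix $\e>0$. By \eqref{energy} and \eqref{ReH}, the density can be chosen so concentrated that $(I-\Phi)(U-U_0)$, as an operator into $L^2(]0,\infty[)$, has norm at most $\e$.

It remains to estimate $\chi_L\Phi(U-U_0)$, or its adjoint. Let $f=\Phi\chi_Lf_0$ with $\|f_0\|\le1$. Then $f$ vanishes for $u<L/e$, and its derivative in $u$ satisfies $\|f'\|\le C_\Phi/L$. Since $U^*f(v)=\E\,M^{q+1/2}f(Mv+Q)$,
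$$
\|(U-U_0)^*f\|\le\E\,M^q\|f(\cdot+Q)-f\|\le\E\,M^q\big(2\wedge C_\Phi|Q|/L\big)\to0 .\qedhere
$$
\end{proof}

\begin{prop}\label{small}
Let ${\bf T_-}$ hold and $q\in\,]0,\gamma]$. Under {\bf A} let $p=\infty$. Under {\bf B} let $p\in[2,\infty[$ satisfy $pq>1$ and $p'q\le\gamma$, where $1/p+1/p'=1$. Then the norm of $E_L$ in $L^p_q$ tends to zero as $L\to\infty$.
\end{prop}

\begin{proof}
Let $b\ge1$, $L\ge2b$ and $\Omega_b:=\{M\le b,\ \sup_{t\le T}|Y_t|\le b\}$. Write $E_L=E'+E''$, restricting the expectations to $\Omega_b$ and to its complement, respectively.

The part of $E''$ coming from $K_0$ has norm at most $\E[M^q;\Omega_b^c]$. For the part coming from $K$, apply H\"older's inequality to the product
$$
|f(X_T)|=\big(M^{-1/p}X_T^{q-1/p}|f(X_T)|\big)\cdot\big(M^{1/p}X_T^{1/p-q}\big).
$$
For each outcome, the norm of the first factor in $L^p(du)$ is at most $\|f\|_{L^p_q}$. So the norm of this part, raised to the power $p'$, does not exceed
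$$
\sup_{u\ge L}\E\big[M^s(u/X_T)^t;\ X_T\ge L,\ \Omega_b^c\big],\qquad s:=p'/p,\quad t:=p'(q-1/p)>0 .
$$
Note that $s+t=p'q\le\gamma$. On $\{Q\le u/2\}$ we have $u/X_T\le2M$, so this event contributes at most $2^t\E[M^{p'q};\Omega_b^c]$. By Lemma \ref{tail}, the event $\{Q>u/2\}$ contributes at most
$$
(u/L)^t(\E M^\gamma)^{s/\gamma}\,\P(Q>u/2)^{1-s/\gamma}\le CL^{-t}.
$$
Thus $\limsup_{L\to\infty}\|E''\|\to0$ as $b\to\infty$.

Let $p=\infty$, $|f(v)|\le v^{-q}$ and $u\ge L$. On $\Omega_b$ both $X_T$ and $u/M$ are at least $u/(2b)$. So the values of $f$ below this level enter $E_Lf(u)$ only through $E''$. The remaining values are bounded by $(2b/u)^q$. Therefore
$$
\|E_L\|\le\|E''\|+(2b)^q\sup_{u\ge L}\Delta(u),
$$
and Lemma \ref{TV} completes this case.

Let $p<\infty$. On $\Omega_b$ we have $\tau>T$ for $u\ge L$. In terms of $g(x)=e^{qx}f(e^x)\in L^p(dx)$, the operator $E'$ is, up to the two cut-offs,
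$$
g\mapsto\E\Big[M^q\Big((1-Q/u)^{-q}g(\ln X_T)-g(\ln(u/M))\Big);\ \Omega_b\Big].
$$
Its norm in $L^\infty(dx)$ is at most $(2^q+1)\E M^q$. Replacing $(1-Q/u)^{-q}$ by $(1-Q/u)^{-1/2}$ changes it by at most $Cb/L$ in the operator norm of $L^2(dx)$. Removing the restriction to $\Omega_b$ then changes it by at most $2\E[M^q;\Omega_b^c]$, and turns it into $\chi_L(U-U_0)\chi_L$. By Lemma \ref{L2} and the Riesz--Thorin theorem,
$$
\limsup_{L\to\infty}\|E'\|\le C\big(\E[M^q;\Omega_b^c]\big)^{2/p}.
$$
It remains to let $b\to\infty$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} Put $q_0:=\beta/2$. Under {\bf A} let $q_1:=\gamma$ and $p:=\infty$. Under {\bf B} take $q_1<\gamma$ greater than the real parts of all exponents in \eqref{F}, and take $p<\infty$ so large that Proposition \ref{small} applies to both $q_0$ and $q_1$. In either case a bounded function of order $O(u^{-\gamma})$ belongs to $L^p_{q_0}\cap L^p_{q_1}$.

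Let ${\cal V}$ be the space of bounded $g\in L^p_{q_0}$ with $g-Kg=O(u^{-\gamma})$. For $g\in{\cal V}$ and $u\ge L$,
$$
(I-K_0-E_L)g=(g-Kg)+(K-K_0)(I-\chi_L)g=O(u^{-\gamma})
$$
by Lemma \ref{tail}. The left-hand side is bounded on $]0,\infty[$, so it belongs to $L^p_{q_1}$. By Lemmata \ref{smooth}, \ref{roots} and Proposition \ref{small}, we may apply Proposition \ref{count} of the Appendix with $E=E_L$ and $L$ large. It shows that ${\cal V}/({\cal V}\cap L^p_{q_1})$ has dimension at most $N$.

By \eqref{ren} and Lemmata \ref{rough}$(i)$, \ref{resid}, \ref{tail}, the space ${\cal V}$ contains $\Psi-\theta$ and all the functions $(1-\theta)F$ with $F\in\cF_\gamma$. By Lemma \ref{indep} the map $F\mapsto(1-\theta)F$ into the quotient is injective. By \eqref{dim} it is onto. Hence there is a unique $F\in\cF_\gamma$ such that
$$
Z:=\Psi-f\in L^p_{q_1},\qquad\hbox{where } f:=\theta+(1-\theta)F .
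$$
Lemma \ref{indep}, applied to $\Im F$, shows that $F$ is real.

Under {\bf A} we have obtained \eqref{exp} for almost all $u$. It holds for all large $u$ because $\Psi$ is monotone and $F$ is continuous.

Under {\bf B} let $u$ be large and $\rho:=|Z(u)|\le1$. Since $\Psi$ is monotone and $|F'(v)|\le C/v$, we have $|Z|\ge\rho/2$ on an interval of length $c\rho u$ with endpoint $u$. Thus $\rho^{p+1}\le Cu^{-q_1p}$. By Lemma \ref{indep}, $F$ does not depend on the choice of $q_1$ and $p$. Letting $q_1\uparrow\gamma$ and $p\to\infty$, we get the remainder in $(iii)$.

The coefficient $C_\infty:=p_\beta$ equals $\lim u^\beta\Psi(u)\ge0$. If it were zero, we would have $\Psi(u)=O(u^{-q})$ for some $q>\beta$, contrary to Lemma \ref{rough}$(ii)$. This proves $(i)$ and $(iii)$.

To prove $(ii)$, write \eqref{ren} as
$$
(I-K_0)Z=G\cL f+(K-K_0)Z .
$$
For $u\ge L$ the last term is $E_LZ+(K-K_0)(I-\chi_L)Z$. As $L$ is arbitrary, it is $o(u^{-\gamma})$ by Proposition \ref{small} and Lemma \ref{tail}$(ii)$. Let $b$ be the limit in \eqref{Lflim} with $\iota=1$. Lemmata \ref{tail}$(ii)$ and \ref{inverse} give
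$$
u^\gamma Z(u)\to\frac b{(\hat k(\gamma)-H(\gamma))(1-m(\gamma))}=-\frac b{H(\gamma)} .
$$
An exceptional null set of $u$ is again removed by monotonicity. This is \eqref{rem}. \qed

\section{Necessity of the tail conditions}\label{nec}

\noindent{\bf Proof of Theorem \ref{converse}.} One implication is Theorem \ref{main}. For the other two assume \eqref{exp}. As above, $F$ is real and $p_\beta>0$. Put $f:=\theta+(1-\theta)F$ and $Z:=\Psi-f=O(u^{-\gamma})$.

\smallskip
1) Suppose that ${\bf T_-}$ holds. By \eqref{der}, $(-1)^{n+1}F^{(n+1)}(u)\ge cu^{-\beta-n-1}$ for large $u$. The integral form of Taylor's remainder shows that $(-1)^{n+1}(F(u+y)-F_n(u,y))$ is non-negative for $y>0$ and is at least $cu^{-\beta}$ for $y>u$. By Lemma \ref{resid}, for some $u_0$ and all $u>0$,
$$
(-1)^{n+1}\cL f(u)\ge c\,g(u)-C(1\wedge u^{-\gamma}),\qquad g(u):=u^{-\beta}\Pi_P(]u,\infty[)I_{\{u\ge u_0\}} .
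$$
By \eqref{ren} and Lemma \ref{tail}, $G\cL f=Z-KZ=O(u^{-\gamma})$. Hence $Gg=O(u^{-\gamma})$. For large $u$, with probability bounded away from zero, $X$ stays in $[u/2,2u]$ during a fixed initial time interval that ends before $T$. So $Gg(u)\ge cu^{-\beta}\Pi_P(]2u,\infty[)$, and ${\bf T_+}$ follows.

\smallskip
2) Suppose that ${\bf T_+}$ holds, and put $D(u):=\Pi_P(]-\infty,-u])$. We claim that for $s\ge n$
\begin{equation}\label{boot}
\int_{\{y<-1\}}|y|^s\Pi_P(dy)<\infty\quad\Longrightarrow\quad D(u)=O(u^{-q}),\quad q:=\gamma\wedge(\beta+s).
\end{equation}
The premise holds for $s=n$. If $q<\gamma$, the conclusion yields the premise for $s+\beta/2$. So ${\bf T_-}$ follows from \eqref{boot} in finitely many steps.

Let $B(v):=\{y<-1\colon y\le-v/2\}$, and let $\zeta$ be the first time at which $\Delta P_t\in B(X_{t-})$. Put $S_t:=t\wedge\zeta\wedge\tau$. Define $\hat X_t:=X_{\zeta-}$ if $S_t=\zeta$, and $\hat X_t:=X_{S_t}$ otherwise. For bounded Borel $g$ the compensation formula gives
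\begin{equation}\label{comp}
\E\,g(X_{S_t})-\E\,g(\hat X_t)=\E\int_0^{S_t}\Lambda g(X_l)dl,\qquad
\Lambda g(v):=\int_{B(v)}\big(g(v+y)-g(v)\big)\Pi_P(dy).
\end{equation}
Consequently, for $g\in\cC$,
\begin{equation}\label{dyn}
\E\,g(\hat X_t)=g(u)+\E\int_0^{S_t}(\cL-\Lambda)g(X_l)dl .
\end{equation}
Take a strictly positive $W\in\cC$ with $W(v)=v^{-q}$ for $v\ge1$. We have $(\cL-\Lambda)W\le CW$ on $]0,\infty[$, because $q<\bar q$ and the remaining jumps of $P$ at most halve a large $v$. By \eqref{dyn} and Gronwall's lemma,
$$
\E\,W(\hat X_1)+\E\int_0^{S_1}W(X_l)dl\le CW(u).
$$
The premise of \eqref{boot} gives $\int_{\{y<-1\}}\omega(y/u)\Pi_P(dy)=O(u^{-(s\wedge(n+1))})$. With \eqref{Lf}, \eqref{taylor} and ${\bf T_+}$ this yields $|(\cL-\Lambda)f|\le CW$. Also $|Z|\le CW$. Applying \eqref{dyn} to $f$, we conclude that
$$
\Psi(u)-\E\,\Psi(\hat X_1)=O(u^{-q}).
$$
By \eqref{harm} and \eqref{comp}, this difference equals $\E\int_0^{S_1}\Lambda\Psi(X_l)dl$. Since $\Psi$ is non-increasing, $\Lambda\Psi\ge0$ everywhere and $\Lambda\Psi(v)\ge(1-\Psi(v))D(v)$ for $v>1$. As in part 1), the expectation is at least $cD(2u)$ for large $u$. This proves \eqref{boot}. \qed

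\section{Examples}\label{ex}

\noindent{\bf Example 1.} Let the price be a geometric Brownian motion with $\beta=2a/\sigma^2-1>0$. Then $H(z)=\sigma^2z(z-\beta)/2$, and the exponents are $\beta,\beta+1,\dots$ For every business process with finite moments of all orders, $\Psi$ has the asymptotic series $C_\infty u^{-\beta}\sum_kc_ku^{-k}$, which begins with
$$
c_1=\frac{2\beta\kappa_1}{\sigma^2(\beta+1)},\qquad
c_2=\frac{\beta}{\sigma^2(\beta+2)}\Big(\frac{2\kappa_1^2}{\sigma^2}-\frac{(\beta+1)\kappa_2}2\Big).
$$
So the relative error of the approximation $C_\infty u^{-\beta}$ is of exact order $u^{-1}$ if $\E P_1\ne0$, and of exact order $u^{-2}$ otherwise.

Heavy upward jumps slow the convergence. If $P$ has no downward jumps and $\Pi_P(]u,\infty[)\sim b_+u^{-\delta}$ with $0<\delta<1$, then \eqref{rem} gives
$$
\Psi(u)=C_\infty u^{-\beta}\Big(1+\frac{2b_+\Gamma(1-\delta)\Gamma(\beta+\delta)}{\sigma^2\delta(\beta+\delta)\Gamma(\beta)}\,u^{-\delta}+o(u^{-\delta})\Big).
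$$

\smallskip
\noindent{\bf Example 2.} The non-real roots do contribute. Let $P_t=-t$, so that $\Psi$ is the tail of $Y_\infty=\int_0^\infty e^{\xi_t}dt$. The function $\mu(z):=\E\,Y_\infty^z$ is analytic for $-1<\Re z<\beta$ and satisfies $H(z)\mu(z)=-z\mu(z-1)$ for $0<\Re z<\beta$. It has no zeros for $-1<\Re z<0$, by its representation through Bernstein-gamma functions \cite{PS}. Hence every root $z$ of $H$ with positive non-integer real part is a pole of the continuation of $\mu$. Since $\mu(z)=z\int_0^\infty u^{z-1}\Psi(u)du$ for $0<\Re z<\beta$, such a root has $p_z\ne0$ in \eqref{exp} as soon as $\gamma>\Re z$.

For instance, let $V$ be a Brownian motion with drift $c$ minus a Poisson process of intensity $\lambda\in\,]0,c[$. Then $H(z)=\sigma^2z^2/2-cz+\lambda(e^z-1)$. By Hadamard's factorization it has infinitely many roots, and only finitely many of them lie in $\Re z\le0$. Replacing $V$ by $sV$ divides all roots by $s$. For large $s$ some non-real root has real part in $]\beta,1[$, and the second term of $\Psi$ oscillates.

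\smallskip
\noindent{\bf Example 3.} Let again $P_t=-t$. Let $V$ be a compound Poisson process without drift, with two incommensurable jump sizes, such that $\beta$ exists and is not an integer. Then $\Psi(u)\sim C_\infty u^{-\beta}$ by \cite{KP}. There are $y_j\to\infty$ for which $H(\cdot+iy_j)\to H$ locally uniformly. By Hurwitz's theorem, $H$ has infinitely many roots with real parts tending to $\beta$. Those with non-integer real parts are poles of $\mu$. So \eqref{exp} fails for every $\gamma>\beta$ and every finite sum \eqref{F}.

\section{Appendix: perturbed renewal equations}\label{app}

Let $M>0$ be a random variable, $0<q_0<q_1$ and $p\in[2,\infty]$. Suppose that $m(z)=\E M^z$ is finite in a neighborhood of the strip $q_0\le\Re z\le q_1$ and tends to zero uniformly in this strip as $|\Im z|\to\infty$. Suppose also that $1-m$ has $N$ roots inside the strip, counted with multiplicity, and none on its boundary. If $p=\infty$, assume that $M$ has a density. As before, $K_0g(u)=\E\,g(u/M)$.

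For singular laws the invertibility below is an instance of a known property of measures whose Fourier transform vanishes at infinity, see Zafran \cite{Za}. We include the short argument.

\begin{lemm}\label{inverse}
The operator $I-K_0$ has a bounded inverse $J_i$ in $L^p_{q_i}$, $i=0,1$. On $L^p_{q_0}\cap L^p_{q_1}$ the map $J_0-J_1$ has rank at most $N$. If $p=\infty$, $g\in L^\infty_{q_1}$ and $u^{q_1}g(u)\to b$ as $u\to\infty$, then $u^{q_1}J_1g(u)\to b/(1-m(q_1))$.
\end{lemm}

\begin{proof}
The isometry $g\mapsto e^{q_ix}g(e^x)$ onto $L^p(\bbr)$ turns $K_0$ into the convolution with a finite measure whose Fourier transform is $m(q_i+iy)$. If $p=\infty$, this measure has a density. By Wiener's lemma, $J_i$ is then the identity plus the convolution with an integrable function. This also gives the last assertion.

Let $p<\infty$. Smoothing the measure by an approximate identity changes the operator little in $L^2$, since its transform vanishes at infinity. The change is bounded in $L^\infty$, so it is small in $L^p$ by interpolation. Thus $K_0$ belongs to the closed unital algebra of operators on $L^p$ generated by the convolutions with integrable functions. The characters of this commutative algebra are the evaluations of the symbol at the points of $\bbr\cup\{\infty\}$. None of them vanishes on $I-K_0$, which is therefore invertible.

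For $g\in C_c^\infty(]0,\infty[)$,
$$
J_ig(u)=\frac1{2\pi i}\int_{\Re z=q_i}\frac{u^{-z}}{1-m(z)}\Big(\int_0^\infty v^{z-1}g(v)dv\Big)dz .
$$
By the residue theorem, $J_0g-J_1g$ lies in the $N$-dimensional space spanned by the functions $u^{-z}\ln^ju$, where $z$ is a root of $1-m$ and $j$ is less than its multiplicity. Any $g\in L^p_{q_0}\cap L^p_{q_1}$ is a limit of smooth compactly supported functions in both norms, or in both weak$^*$ topologies if $p=\infty$. Their images converge as distributions, and a finite-dimensional space is closed under such limits.
\end{proof}

\begin{prop}\label{count}
Let a linear operator $E$ act boundedly in both spaces $L^p_{q_i}$, with $\|E\|\,\|J_i\|<1$ in each, and let $Eg=0$ on $]0,1[$ for all $g$. Put
$$
{\cal W}:=\{g\in L^p_{q_0}\colon\ (I-K_0-E)g\in L^p_{q_1}\}.
$$
Then ${\cal W}/({\cal W}\cap L^p_{q_1})$ has dimension at most $N$.
\end{prop}

\begin{proof}
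The operator $I-K_0-E$ is invertible in both spaces. For $g\in{\cal W}$ put $e:=(I-K_0-E)g$, and let $g_1\in L^p_{q_1}$ be the solution of $(I-K_0-E)g_1=e$. Since $Eg_1$ vanishes on $]0,1[$, the function $e_1:=e+Eg_1$ belongs to both spaces, and $g_1=J_1e_1$.

The linear map $g\mapsto(J_0-J_1)e_1$ has rank at most $N$. If $g$ is in its kernel, then $g_1=J_0e_1\in L^p_{q_0}$. By uniqueness in $L^p_{q_0}$ we get $g=g_1\in L^p_{q_1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} Antipov V., Kabanov Yu. On integral equations in the ruin theory with risky investments. arXiv:2611.40635, 2026.

\bibitem{BKM} Bankovsky D., Kl\"uppelberg C., Maller R. On the ruin probability of the generalised Ornstein--Uhlenbeck process in the Cram\'er case. {\em J. Appl. Probab.}, {\bf 48A} (2011), 15--28.

\bibitem{BKK} Belkina T.A., Konyukhova N.B., Kurochkin S.V. Dynamical insurance models with investment: constrained singular problems for integrodifferential equations. {\em Comput. Math. Math. Phys.}, {\bf 56} (2016), 43--92.

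\bibitem{DK} Damek E., Ko{\l}odziejek B. Stochastic recursions: between Kesten's and Grincevi\v{c}ius--Grey's assumptions. {\em Stoch. Proc. Appl.}, {\bf 130} (2020), 1792--1819.

\bibitem{FKP} Frolova A., Kabanov Yu., Pergamenshchikov S. In the insurance business risky investments are dangerous. {\em Finance Stoch.}, {\bf 6} (2002), 227--235.

\bibitem{Go} Goldie C.M. Implicit renewal theory and tails of solutions of random equations. {\em Ann. Appl. Probab.}, {\bf 1} (1991), 126--166.

\bibitem{KP} Kabanov Yu., Pergamenshchikov S. The ruin problem for L\'evy-driven linear stochastic equations with applications to actuarial models with negative risk sums. arXiv:1604.06370.

\bibitem{Ko} Kondrat'ev V.A. Boundary value problems for elliptic equations in domains with conical or angular points. {\em Trudy Moskov. Mat. Obshch.}, {\bf 16} (1967), 209--292.

\bibitem{KPS} Kuznetsov A., Pardo J.C., Savov M. Distributional properties of exponential functionals of L\'evy processes. {\em Electron. J. Probab.}, {\bf 17} (2012), no.~8.

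\bibitem{PS} Patie P., Savov M. Bernstein-gamma functions and exponential functionals of L\'evy processes. {\em Electron. J. Probab.}, {\bf 23} (2018), no.~75.

\bibitem{Paul93} Paulsen J. Risk theory in a stochastic economic environment. {\em Stoch. Proc. Appl.}, {\bf 46} (1993), 327--361.

\bibitem{Paul02} Paulsen J. On Cram\'er-like asymptotics for risk processes with stochastic return on investments. {\em Ann. Appl. Probab.}, {\bf 12} (2002), 1247--1260.

\bibitem{Pr} Promyslov P. Exact asymptotics of the ruin probability in the Sparre Andersen model. arXiv:2605.30499, 2026.

\bibitem{Sato} Sato K. {\em L\'evy Processes and Infinitely Divisible Distributions.} Cambridge University Press, 1999.

\bibitem{Za} Zafran M. On the spectra of multipliers. {\em Pacific J. Math.}, {\bf 47} (1973), 609--626.

\end{thebibliography}
\end{document}
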